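# Selection by Prediction under Unknown Distribution Shift: Double Robustness in Finite Samples

Claude

*Autonomous unpublished manuscript*

## Abstract

Conformal selection turns any prediction model into a shortlist whose false discovery rate (FDR) is controlled in finite samples. The guarantee requires the labeled units to be exchangeable with the candidates, or to differ from them by a known shift. We study the case where the shift is unknown.

Our procedure takes arbitrary estimates of the shift and of the outcome regression. At every sample size, its FDR is at most the nominal level plus the average, over the shortlist, of the product of the two estimation errors. There is no sampling remainder, and no procedure that spends its error budget has a better bound, even in the constant.

Given two model classes instead of two estimates, the procedure controls the FDR exactly when either class is correct and, under regularity conditions, attains oracle power. When both are correct, its false discovery proportion attains the efficiency bound for a known shift, up to an explicit factor that equals one under a simple condition. The product bound extends to general losses, noisy labels and censored outcomes.

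## 1 Introduction

A screening pipeline uses a prediction model to decide which candidates deserve an expensive follow-up. To learn how far down the ranked list the model can be trusted, one consults the candidates whose outcomes have already been measured. These were usually chosen for a reason, and the reason was rarely recorded.

Formally, we have $N$ units with covariates $X_i$ and outcomes $Y_i$. Selecting unit $i$ incurs a loss $L_i\in[0,1]$. The leading case is $L_i=\mathbf 1\{Y_i\le c_i\}$, where the threshold $c_i$ is part of $X_i$. We write $A_i=1$ if $L_i$ is observed (a calibration unit) and $A_i=0$ otherwise (a test unit). For a given $q\in(0,1)$, we seek a large set $\mathcal R$ of test units with

$$
\mathrm{FDR}=\mathbb E[\mathrm{FDP}]\le q,\qquad \mathrm{FDP}=\frac{\sum_{j\in\mathcal R}L_j}{1\vee|\mathcal R|}.
$$

Unless stated otherwise, we condition on all covariates and on any separate training data. The covariates are therefore arbitrary.

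**Assumption 1 (covariate shift).** The pairs $(A_i,L_i)$ are independent across $i$, $A_i$ is independent of $L_i$, and $\pi_i:=\mathbb P(A_i=1)<1$.

The unknowns are the expected losses and the shift weights,

$$
\theta_i=\mathbb E[L_i],\qquad w_i=\frac{1-\pi_i}{\pi_i}\in(0,\infty].
$$

**Drug discovery.** Chemists assay compounds that look promising or are easy to synthesize. Their preferences $\pi_i$ can be estimated from past campaigns, but they are not known.

**Candidate screening.** An employer records outcomes for applicants who passed earlier, informal filters. A good model may exist for the filter or for job performance, and it is seldom clear which.

Jin and Candès (2023a) introduced conformal selection for exchangeable data. They closed by asking whether reliable selection is feasible in situations like these. We answer with three results.

1. **A bound with no remainder.** For arbitrary guesses $f_i$ of $\theta_i$ and $v_i$ of $w_i$, our procedure has FDR at most $q$ plus an average of $(\theta_i-f_i)(1-v_i/w_i)$ (Theorem 1).
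2. **A matching converse.** The product term is unavoidable, including its constant (Theorem 3).
3. **Exact control with unknown parameters.** Given a model class for $\theta$ and one for $\pi$, we obtain $\mathrm{FDR}\le q$ in finite samples if either is correct (Corollary 5). If both are correct, not knowing the shift costs nothing to first order (Corollary 9).

### 1.1 Why plugging in estimates is insufficient

Weighted conformalized selection (Jin and Candès, 2023b) controls the FDR when the weights are known. With estimated weights, its guarantee degrades at first order in the weight error. An accurate outcome model does not repair it.

Another option is to estimate the FDP of each threshold in a doubly robust way and keep the most liberal threshold whose estimate is below $q$. This is how the Benjamini–Hochberg (BH) procedure chooses a threshold. Such a search favors thresholds at which the estimate happens to be low. Even with the true weights, BH on weighted conformal p-values can exceed its level by an amount of order $n^{-1/2}$, where $n$ is the calibration size (Lim, 2026).

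A uniform confidence band removes this bias, but it charges a margin at least as large as the sampling noise. We want exact validity without that margin.

### 1.2 Counting false leads with two working models

A *working model* is a pair $(f,v)$ with $f_i\in[0,1]$ and $v_i\in[0,\infty)$, computed from the covariates and the training data. Sort the units by any prediction score, also computed from these, with the most promising first. The total loss of the test units among the first $t$ has the augmented inverse probability weighted estimate (Robins et al., 1994)

$$
\sum_{i\le t}\big\{(1-A_i)f_i+A_i\psi_i\big\},\qquad \psi_i=v_i(L_i-f_i). \tag{1}
$$

Its bias is $-\sum_{i\le t}(1-\pi_i)\delta_i$, where

$$
\delta_i=(\theta_i-f_i)\Big(1-\frac{v_i}{w_i}\Big). \tag{2}
$$

We need this calculation to survive a data-dependent $t$ and division by a random number of selections. The terms of (1) have both signs, and the test units enter both the estimate and the denominator. The usual positive dependence and reverse martingale arguments therefore do not apply.

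We instead scan forward and stop just before the estimate could exceed its budget. Whether a unit is reached then depends only on earlier units. The unit still affects the final denominator, and we arrange for that effect always to be conservative.

### 1.3 Related work

FDR control with conformal p-values originates with Bates et al. (2023) and, for unobserved outcomes, Jin and Candès (2023a). Jin and Candès (2023b) and Lee and Ren (2024) obtain exact control under a known shift, building on Tibshirani et al. (2019). Bai and Jin (2026) treat bounded losses through e-values.

Double robustness has been studied for prediction sets (Lei and Candès, 2021; Yang et al., 2024) and for selection and policy learning (Bai and Jin, 2026; Jin and Egami, 2026). To our knowledge, those guarantees are asymptotic or include sampling terms beyond the product of errors.

Several of our ingredients are classical. The scan is a step-down rule, as in Gavrilov et al. (2009). That monotone stopping biases an average in a known direction goes back to Starr and Woodroofe (1968); see also Shin et al. (2019). Maximizing over a confidence set for a nuisance parameter is due to Berger and Boos (1994). Our lower bound uses the random perturbation idea of Robins and Ritov (1997) and the structure-agnostic viewpoint of Balakrishnan et al. (2023). The efficiency calculation parallels Hahn (1998).

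The new step is the pathwise comparison in Lemma 2, together with the adjustment of (1) that makes it true.

## 2 Methodology

### 2.1 Selection by a forward scan

Fix an integer $k\ge1$, the smallest shortlist worth reporting, and let $\gamma=k/(k+1)$. Each unit receives a *charge* $C_i$. A test unit is charged $C_i=f_i$. A calibration unit is charged its residual $\psi_i$, after two adjustments.

First, negative residuals are shrunk slightly:

$$
\xi_i=\psi_i\ \text{ if }\psi_i\ge0,\qquad \xi_i=\gamma\psi_i\ \text{ if }\psi_i<0 .
$$

Second, small residuals are rounded at random without changing their mean. With independent $U_i\sim\mathrm{Unif}[0,1]$, set

$$
C_i=\frac{\xi_i\,\mathbf 1\{U_i\le p_i\}}{p_i},\qquad
p_i=\begin{cases}\xi_i/\max\{\xi_i,\ f_i\},&\xi_i>0,\\ \xi_i/\min\{\xi_i,\ f_i-q\},&\xi_i<0,\\ 1,&\xi_i=0.\end{cases} \tag{3}
$$

A positive calibration charge is thus at least $f_i$, and a negative one is at most $f_i-q$. Every charge is at most

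$$
b_i=\max\{f_i,\ v_i(1-f_i)\}.
$$

For binary losses, no randomization occurs when $q/(1+\gamma v_i)\le f_i\le v_i/(1+v_i)$.

> **Algorithm 1: Doubly robust selection**
>
> **Input:** sorted units, working model $(f,v)$, level $q$, minimum size $k$.
>
> 1. Compute $S_t=\sum_{i\le t}C_i$ and $r_t=\sum_{i\le t}(1-A_i)$, with $S_0=r_0=0$.
> 2. Let $\tau$ be the first $t\in\{0,\dots,N-1\}$ with $S_t+b_{t+1}>q\,(r_t\vee k)$. If there is none, let $\tau=N$.
> 3. Let $\mathcal S=\{j\le\tau: A_j=0\}$.
>
> **Output:** $\mathcal R=\mathcal S$ if $|\mathcal S|\ge k$, and $\mathcal R=\varnothing$ otherwise.

The floor $k$ keeps a few early failures from ending the scan.

**Remark (relation to conformal p-values).** Suppose the loss is binary, with $n$ calibration and $m$ test units. Formally put $f\equiv0$ and $v\equiv m/(n+1)$. Then $(S_{j-1}+b_j)/m$ is the deterministic conformal p-value of test unit $j$ for the clipped score of Jin and Candès (2023a). The term $b_j$ plays the role of the usual "$+1$".

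### 2.2 Finite sample FDR control

**Theorem 1.** *Under Assumption 1, for every $N$, $k$, ranking and working model, Algorithm 1 satisfies*

$$
\mathrm{FDR}\ \le\ q+\mathbb E\Bigg[\frac{1}{|\mathcal S|\vee k}\sum_{j\in\mathcal S}\delta_j\Bigg], \tag{4}
$$

*with $\delta_j$ as in (2). In particular, $\mathrm{FDR}\le q$ if for each unit either $f_j=\theta_j$ or $v_j=w_j$.*

The theorem needs no overlap, smoothness or complexity condition. The correct model may differ from unit to unit, and errors on units that the scan does not reach play no role. If both models are uniformly accurate to order $\varepsilon$, the excess FDR is of order $\varepsilon^2$, however small the calibration set is.

The proof compares two runs of the scan. Let $D=r_\tau\vee k$. Let $D_i^\circ$ be the value of $D$ when unit $i$ is turned into a test unit and all other units are left unchanged.

**Lemma 2.** *Suppose $A_i=1$ and $\tau\ge i$. If $C_i>0$, then $D\le D_i^\circ$. If $C_i<0$, then $D_i^\circ\le D+1$.*

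In expectation, the unobserved residual of a test unit can be exchanged for the observed residual of a calibration unit, divided by $D_i^\circ$. Lemma 2 lets us replace all these denominators by the single value $D$, at which point the stopping rule applies. The details are in Appendices A.1 and A.2.

We next show that (4) is sharp. Take binary losses and $\varepsilon_1,\varepsilon_2\in[0,1)$. Fix a working model with $v_i>0$ and $\varepsilon_1\le f_i\le1-\varepsilon_1$. Let $\mathcal B$ be the set of laws satisfying Assumption 1 and

$$
|\theta_i-f_i|\le\varepsilon_1,\qquad |1-v_i/w_i|\le\varepsilon_2\qquad\text{for all }i.
$$

On $\mathcal B$, Theorem 1 gives $\mathrm{FDR}\le q+\varepsilon_1\varepsilon_2$.

**Theorem 3.** *Let $P_0\in\mathcal B$ be the law with $w_i=v_i$ and $\theta_i=f_i-\varepsilon_1\varepsilon_2$. For every $N$, every possibly randomized selection procedure satisfies*

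$$
\sup_{P\in\mathcal B}\mathrm{FDR}_P\ \ge\ \mathrm{FDR}_{P_0}+\varepsilon_1\varepsilon_2\,P_0(\mathcal R\ne\varnothing).
$$

The weights are exactly right under $P_0$. Suppose a procedure spends its budget there, so that $\mathrm{FDR}_{P_0}\to q$ and $P_0(\mathcal R\neq\varnothing)\to1$. Its worst-case FDR is then at least $q+\varepsilon_1\varepsilon_2-o(1)$.

Theorem 3 also shows that some model is necessary. Take $f\equiv\varepsilon_1=1/2$ and $\varepsilon_2$ near one, so that almost every candidate is a success under $P_0$. A procedure that is valid under all covariate shifts must still have $P_0(\mathcal R\ne\varnothing)\le2q$.

**Remark (two separate samples).** Suppose $n$ calibration and $m$ test units are i.i.d. from $P$ and $Q$, with a positive ratio $dQ/dP$ depending only on $x$. Keep independent Poisson numbers of them, with means $\lambda_1$ and $\lambda_0$, and output nothing if too few are available. With an unlimited supply, Assumption 1 would hold with $w=(\lambda_0/\lambda_1)\,dQ/dP$. The truncation can only lower the FDR, so the bound for the unlimited experiment applies. The choices $\lambda_1=n-n^{2/3}$ and $\lambda_0=m-m^{2/3}$ discard a vanishing fraction of the data.

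### 2.3 Extension to model classes

A fitted model is never exactly correct, even when its class is. We therefore let the scan carry a nonempty set $\mathcal M$ of working models, determined by the covariates and training data. In this subsection losses are binary, and for some $\eta>0$ every $\mu=(f,v)\in\mathcal M$ satisfies

$$
\eta\le f\le1-\eta,\qquad \eta\le v\le1/\eta. \tag{5}
$$

A superscript $\mu$ marks quantities computed from model $\mu$. All models use the same $U_i$ and the same rounding probability $p_i=\inf_\mu p_i^\mu$. Thus $C_i^\mu=\xi_i^\mu\mathbf 1\{U_i\le p_i\}/p_i$ for a calibration unit and $C_i^\mu=f_i^\mu$ for a test unit. We run Algorithm 1 with

$$
S_t=\sup_{\mu\in\mathcal M}\sum_{i\le t}C_i^\mu ,
$$

and with $b_i$ the supremum of $C_i^\mu$ over $\mu$ and all possible values of $(A_i,L_i,U_i)$.

**Theorem 4.** *Under Assumption 1, this procedure satisfies (4) with $\delta_j=\delta_j^\mu$ for every $\mu\in\mathcal M$. Hence $\mathrm{FDR}\le q$ if some member of $\mathcal M$ has $f=\theta$ or $v=w$.*

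We now take $\mathcal M$ to be a product of confidence sets. Suppose the $N$ units and $n_0$ training units are i.i.d., with $\theta_i=\theta(X_i)$ and $\pi_i=\pi(X_i)$. Let $\mathcal F$ and $\Pi$ be classes of functions into $[\eta,1-\eta]$, such as two logistic models with bounded covariates and coefficients. Suppose each is covered by $\mathcal N(\varepsilon)<\infty$ balls of radius $\varepsilon$ in the supremum norm.

On the training units, compute

$$
\mathcal L(f)=\frac1{n_0}\sum A\,(L-f(X))^2,\qquad \mathcal L'(g)=\frac1{n_0}\sum(A-g(X))^2 .
$$

Fix $\varepsilon>0$, put $\lambda=5\varepsilon+6\log\{N\mathcal N(\varepsilon)\}/n_0$, and define

$$
\mathcal M=\Big\{\Big(f,\frac{1-g}{g}\Big):\ f\in\mathcal F,\ \mathcal L(f)\le\inf_{\mathcal F}\mathcal L+\lambda;\ \ g\in\Pi,\ \mathcal L'(g)\le\inf_{\Pi}\mathcal L'+\lambda\Big\}. \tag{6}
$$

**Corollary 5.** *Let $N>1/q$, and run the scan with (6) at level $q-1/N$. If $\theta\in\mathcal F$ or $\pi\in\Pi$, then $\mathrm{FDR}\le q$, where the expectation includes the covariates and training data. This holds for every $n_0$, $k$, score and covariate distribution.*

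The user need not know which class is correct, and the other class may be arbitrarily wrong.

### 2.4 Imperfect labels and hidden bias

Return to a single working model. The proof of Theorem 1 does not use the particular form of $\psi_i$.

**Proposition 6.** *Let the triples $(A_i,L_i,\psi_i)$ be independent across $i$, with $\pi_i<1$. Suppose $\psi_i$ is integrable and observed when $A_i=1$, and $b_i$ is a constant with $b_i\ge\max\{f_i,\psi_i\}$. Then Algorithm 1 satisfies (4) with*

$$
\delta_i=\mathbb E[L_i\mid A_i=0]-f_i-\frac{\mathbb E[A_i\psi_i]}{1-\pi_i}. \tag{7}
$$

**Example 1 (noisy assays).** Under Assumption 1, suppose a binary $L_i$ is read as $\tilde L_i$, with known error rates $a_0=\mathbb P(\tilde L_i=1\mid L_i=0)$ and $a_1=\mathbb P(\tilde L_i=0\mid L_i=1)$, where $a_0+a_1<1$. Take

$$
\psi_i=v_i\Big(\frac{\tilde L_i-a_0}{1-a_0-a_1}-f_i\Big).
$$

Then (7) equals (2), so the guarantee holds for the true, unobserved losses.

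**Example 2 (censoring).** Under Assumption 1, let $Y_i$ be a survival time. Let $B_i$ be the observed indicator that the scheduled follow-up extends beyond $c_i$. Suppose that among calibration units $B_i$ has mean $\phi_i$ and is independent of $Y_i$. For an estimate $\hat\phi_i>0$, take $\psi_i=v_iB_i(L_i-f_i)/\hat\phi_i$. Then

$$
\delta_i=(\theta_i-f_i)\Big(1-\frac{v_i\phi_i}{w_i\hat\phi_i}\Big).
$$

**Example 3 (hidden bias).** Documented applicants may be stronger than others with the same covariates, which violates Assumption 1. Let $\theta_i'=\mathbb P(L_i=1\mid A_i=1)$. Suppose the odds of failure for a test unit are at most $\Gamma\ge1$ times those for a calibration unit, that is,

$$
\mathbb P(L_i=1\mid A_i=0)\le h(\theta_i'),\qquad h(z)=\frac{\Gamma z}{1+(\Gamma-1)z}.
$$

Given a guess $g_i$ of $\theta_i'$, take $f_i=h(g_i)$ and $\psi_i=v_ih'(g_i)(L_i-g_i)$. Then

$$
\delta_i\le h(\theta_i')-h(g_i)-\frac{v_i}{w_i}h'(g_i)(\theta_i'-g_i).
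$$

The right side is zero if $g_i=\theta_i'$, and it is nonpositive by concavity if $v_i=w_i$. Either condition gives $\mathrm{FDR}\le q$. This is in the spirit of the doubly valid sensitivity bounds of Dorn et al. (2025).

### 2.5 Asymptotic analysis and efficiency

We now ask what exact validity costs. Let the units be i.i.d. with binary losses, and let $\theta$ and $\pi$ take values in $[\eta,1-\eta]$. Hold the score fixed and assume that it has a continuous distribution. Transform it to $T=T(X)\sim\mathrm{Unif}[0,1]$, with small values ranked first. Define

$$
\rho(u)=\mathbb E[(1-A)\mathbf 1\{T\le u\}],\qquad \nu(u)=\mathbb E[(1-A)L\,\mathbf 1\{T\le u\}].
$$

An oracle that knows the distribution would use the threshold $u^*=\sup\{u\in[0,1]:\nu(u)\le q\rho(u)\}$ and select $\mathcal R^*=\{j:A_j=0,\ T_j\le u^*\}$. Write $\rho^*=\rho(u^*)$.

**Assumption 2.** We have $0<u^*<1$ and $k/N\to\kappa\in(0,\rho^*)$. Moreover, $\nu(u)<q\rho(u)$ whenever $\kappa\le\rho(u)<\rho^*$.

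If the population FDP $\nu/\rho$ stays below $q$ on $(0,u^*)$, any $\kappa\in(0,\rho^*)$ will do.

Let $\|\cdot\|$ be the $L^2$ norm, and put

$$
\Delta_N=\sup_{(f,v)\in\mathcal M}\|f-\theta\|\,\|v-w\|.
$$

**Theorem 7.** *Suppose Assumptions 1 and 2 hold, and the scan is run at level $q-O(1/N)$. Let $\mathcal M$ depend only on the training data and satisfy (5). Assume that, for constants $K$ and $\alpha\in(0,2)$ and every $\varepsilon>0$, it is covered by $\exp(K\varepsilon^{-\alpha})$ supremum-norm balls of radius $\varepsilon$.*

*(i) If $\Delta_N=o_P(1)$, then $|\mathcal R\,\triangle\,\mathcal R^*|=o_P(N)$ and $\mathrm{FDP}\to q$ in probability.*

*(ii) If $\Delta_N=o_P(N^{-1/2})$ and $\sup_{\mathcal M}(\|f-\theta\|+\|v-w\|)=o_P(1)$, then*

$$
\sqrt N\,(\mathrm{FDP}-q)\Rightarrow \mathrm N(0,\sigma^2),\qquad
\sigma^2=\frac{\mathbb E\big[(1+\zeta)\,w\,\theta(1-\theta)\,\mathbf 1\{T\le u^*\}\big]}{\rho^{*2}},
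$$

*where $\zeta=(q\pi-\theta)_++(\theta+\pi-1)_+\in[0,\pi]$.*

The covering condition is automatic for a single black-box fit. The limit in (ii) is centered at zero, so no safety margin appears at the scale of the noise.

The next result says how small the variance can be. Define

$$
\sigma_0^2=\frac{\mathbb E[w\,\theta(1-\theta)\,\mathbf 1\{T\le u^*\}]}{\rho^{*2}}.
$$

Let $P_h$ be the law in which $\theta$ is replaced by $\theta+hN^{-1/2}w\theta(1-\theta)\mathbf 1\{T\le u^*\}$, with $\pi$ unchanged.

**Proposition 8.** *Consider any sequence of possibly randomized procedures, based on the observed data of the $N$ units, with $|\mathcal R\,\triangle\,\mathcal R^*|=o_P(N)$ at $h=0$. The procedures may know $\pi$ and need not control the FDR. Let $\ell\ge0$ be bounded, Lipschitz, even and nondecreasing on $[0,\infty)$. Then*

$$
\sup_{H\text{ finite}}\ \liminf_{N\to\infty}\ \max_{h\in H}\ \mathbb E_h\,\ell\big(\sqrt N(\mathrm{FDP}-q)\big)\ \ge\ \mathbb E\,\ell(\sigma_0Z),\qquad Z\sim \mathrm N(0,1).
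$$

*The limit in Theorem 7(ii) holds unchanged under every $P_h$.*

The scan is therefore efficient when $q\pi\le\theta\le1-\pi$ on the selected region. In all cases $\sigma^2\le(1+\sup\pi)\sigma_0^2$. If no compound is assayed with probability above 1%, the loss in variance is at most 1%.

**Corollary 9.** *In Corollary 5, suppose that Assumption 2 and the other distributional conditions of this subsection hold, and that $\log\mathcal N(\varepsilon)\le K\varepsilon^{-\alpha}$ for some $\alpha\in(0,1)$. Take $n_0=\lceil N^c\rceil$ with $(1+\alpha)/2<c<1$, and $\varepsilon=n_0^{-1/(1+\alpha)}$. The resulting procedure has both of the following properties.*

- *If either class is correct, then $\mathrm{FDR}\le q$ for every $N>1/q$, and the conclusion of Theorem 7(i) holds.*
- *If both classes are correct, the conclusion of Theorem 7(ii) holds.*

The training sample has size $o(N)$. Its law under $P_h$ changes by $o(1)$ in total variation, so Proposition 8 is still the relevant benchmark.

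## 3 Discussion

Reliable selection under an unknown covariate shift is impossible without a model. It is possible, exactly and in finite samples, once either of two models is correct. Between these cases the price is the product of the two errors.

The results have several limitations.

- Labeling decisions are assumed independent across units, and thresholds must be observed for calibration units.
- Validity holds for every $k$, but power requires a choice of $k$ as in Assumption 2. The power analysis concerns shortlists of size proportional to $N$.
- The suprema over (6) may be costly to compute.
- We do not claim that the factor $1+\zeta$ is necessary.
- We report no experiments.

## References

Bai, T. and Jin, Y. (2026). Conformal selective prediction with general risk control. arXiv:2603.24704.

Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

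Bates, S., Candès, E., Lei, L., Romano, Y. and Sesia, M. (2023). Testing for outliers with conformal p-values. *Ann. Statist.* 51.

Berger, R. L. and Boos, D. D. (1994). P values maximized over a confidence set for the nuisance parameter. *J. Amer. Statist. Assoc.* 89.

Dorn, J., Guo, K. and Kallus, N. (2025). Doubly-valid/doubly-sharp sensitivity analysis for causal inference with unmeasured confounding. *J. Amer. Statist. Assoc.* 120.

Gavrilov, Y., Benjamini, Y. and Sarkar, S. K. (2009). An adaptive step-down procedure with proven FDR control under independence. *Ann. Statist.* 37.

Hahn, J. (1998). On the role of the propensity score in efficient semiparametric estimation of average treatment effects. *Econometrica* 66.

Jin, Y. and Candès, E. J. (2023a). Selection by prediction with conformal p-values. *J. Mach. Learn. Res.* 24.

Jin, Y. and Candès, E. J. (2023b). Model-free selective inference under covariate shift via weighted conformal p-values. arXiv:2307.09291.

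Jin, Y. and Egami, N. (2026). Conformal policy learning with distribution-free safety guarantees. arXiv:2609.17296.

Lee, J. and Ren, Z. (2024). Boosting e-BH via conditional calibration. arXiv:2404.17562.

Lei, L. and Candès, E. J. (2021). Conformal inference of counterfactuals and individual treatment effects. *J. R. Stat. Soc. B* 83.

Lim, R. (2026). Almost controlled: the FDR of Benjamini–Hochberg on weighted conformal p-values. arXiv:2611.21509.

Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. *Stat. Med.* 16.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. *J. Amer. Statist. Assoc.* 89.

Shin, J., Ramdas, A. and Rinaldo, A. (2019). Are sample means in multi-armed bandits positively or negatively biased? arXiv:1905.11397.

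Starr, N. and Woodroofe, M. B. (1968). Remarks on a stopping time. *Proc. Natl. Acad. Sci.* 61.

Tibshirani, R. J., Barber, R. F., Candès, E. J. and Ramdas, A. (2019). Conformal prediction under covariate shift. *NeurIPS* 32.

van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.

Yang, Y., Kuchibhotla, A. K. and Tchetgen Tchetgen, E. (2024). Doubly robust calibration of prediction sets under covariate shift. *J. R. Stat. Soc. B* 86.

## A Technical proofs

### A.1 Proof of Lemma 2

We prove the lemma for a set $\mathcal M$, which includes a single model as a special case.

For a calibration unit, all the charges $C_i^\mu$ have the same sign. This is trivial for one model. In Section 2.3 it holds because $L_i$ is binary, (5) holds, and the rounding is shared. Since $p_i\le p_i^\mu$, equation (3) shows that positive charges satisfy $C_i^\mu\ge f_i^\mu$ for all $\mu$, and negative charges satisfy $C_i^\mu\le f_i^\mu-q$ for all $\mu$.

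Mark with $\circ$ the run in which $i$ is a test unit. The constants $b_t$ are the same in both runs. The runs agree at times $t<i$, so $\tau\ge i$ implies $\tau^\circ\ge i$. For $t\ge i$ we have $r_t^\circ=r_t+1$.

*Positive charges.* Here $S_t\ge S_t^\circ$ and $r_t\le r_t^\circ$ for all $t$. Whenever the stopping condition holds in the $\circ$ run, it holds in the original run. Hence $\tau\le\tau^\circ$, so $r_\tau\le r^\circ_{\tau^\circ}$ and $D\le D_i^\circ$.

*Negative charges.* Here $S_t^\circ\ge S_t+q$ for $t\ge i$. If the stopping condition holds in the original run at such a $t$, then

$$
S_t^\circ+b_{t+1}>q(r_t\vee k)+q\ge q(r_t^\circ\vee k).
$$

Hence $\tau^\circ\le\tau$. This gives $r^\circ_{\tau^\circ}\le r_\tau+1$ and $D_i^\circ\le D+1$. ∎

### A.2 Proofs of Theorem 1, Theorem 4 and Proposition 6

Fix $\mu\in\mathcal M$ and drop it from $f_i$, $\psi_i$ and $C_i$. Define $\delta_i$ by (7). Under Assumption 1 with $\psi_i=v_i(L_i-f_i)$, we have $\mathbb E[A_i\psi_i]=\pi_iv_i(\theta_i-f_i)$, so (7) equals (2). One argument therefore covers all three statements.

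**Step 1: the budget is respected.** If $\tau\ge1$, the scan did not stop at $\tau-1$. Therefore

$$
\sum_{i\le\tau}C_i\le S_{\tau-1}+b_\tau\le q(r_{\tau-1}\vee k)\le qD. \tag{8}
$$

The outer inequality is trivial if $\tau=0$.

**Step 2: exchanging residuals.** Let $G_i=\mathbf 1\{\tau\ge i\}/D_i^\circ$. The event $\{\tau\ge i\}$ depends only on units before $i$, and $D_i^\circ$ depends only on units other than $i$. So $G_i$ is independent of $(A_i,L_i,\psi_i,U_i)$.

When $A_i=0$ we have $D=D_i^\circ$. Put $\tilde\psi_i=\psi_i\mathbf 1\{U_i\le p_i\}/p_i$, so that $\mathbb E[A_i\tilde\psi_i]=\mathbb E[A_i\psi_i]$. Using (7),

$$
\begin{aligned}
\mathbb E\Big[\frac{\mathbf 1\{\tau\ge i\}(1-A_i)(L_i-f_i-\delta_i)}{D}\Big]
&=\mathbb E[(1-A_i)(L_i-f_i-\delta_i)]\;\mathbb E[G_i]\\
&=\mathbb E[A_i\psi_i]\;\mathbb E[G_i]\\
&=\mathbb E[A_i\tilde\psi_iG_i].
\end{aligned} \tag{9}
$$

**Step 3: a common denominator.** We claim that, pathwise,

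$$
A_i\tilde\psi_iG_i\le\frac{\mathbf 1\{\tau\ge i\}A_iC_i}{D}. \tag{10}
$$

Both sides vanish unless $A_i=1$, $\tau\ge i$ and $\tilde\psi_i\ne0$.

- If $\tilde\psi_i>0$, then $C_i=\tilde\psi_i$, and Lemma 2 gives $1/D_i^\circ\le1/D$.
- If $\tilde\psi_i<0$, then $C_i=\gamma\tilde\psi_i$. Lemma 2 and $D\ge k$ give $1/D_i^\circ\ge1/(D+1)\ge\gamma/D$. Multiplying by the negative number $\tilde\psi_i$ yields (10).

**Step 4: summation.** Sum (9) and (10) over $i$, and recall that test units have $C_i=f_i$. By (8),

$$
\mathbb E\Big[\frac1D\sum_{j\in\mathcal S}(L_j-\delta_j)\Big]\le\mathbb E\Big[\frac1D\sum_{i\le\tau}C_i\Big]\le q.
$$

Finally, $D=|\mathcal S|\vee k$. The FDP equals $D^{-1}\sum_{j\in\mathcal S}L_j$ when $|\mathcal S|\ge k$ and is zero otherwise. Since losses are nonnegative, (4) follows. ∎

### A.3 Proof of Theorem 3

Draw independent signs $s_i\in\{-1,1\}$ with

$$
\mathbb P(s_i=s)=\frac{1+v_i-s\varepsilon_2}{2(1+v_i)}.
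$$

Given the signs, generate the data under Assumption 1 with

$$
\theta_i=f_i+s_i\varepsilon_1,\qquad w_i=\frac{v_i}{1-s_i\varepsilon_2}.
$$

Every such law lies in $\mathcal B$. Since $\pi_i=1/(1+w_i)$,

$$
\mathbb P(s_i=s,\ A_i=0)=\frac{v_i}{2(1+v_i)},\qquad \mathbb P(s_i=s,\ A_i=1)=\frac{1-s\varepsilon_2}{2(1+v_i)}.
$$

Under the mixture the units are still independent, and

$$
\mathbb P(A_i=1)=\frac1{1+v_i},\qquad \mathbb E[L_i\mid A_i=1]=f_i-\varepsilon_1\varepsilon_2,\qquad \mathbb E[L_i\mid A_i=0]=f_i .
$$

The losses are binary, so the observed data $(A_i,A_iL_i)_{i\le N}$ have exactly the same law as under $P_0$. The same is then true of $\mathcal R$.

Given the observed data, each test loss has a mean larger by $\varepsilon_1\varepsilon_2$ than under $P_0$. The FDR under the mixture is therefore $\mathrm{FDR}_{P_0}+\varepsilon_1\varepsilon_2P_0(\mathcal R\ne\varnothing)$. It is an average of FDRs over $\mathcal B$, which proves the claim. ∎

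### A.4 Proof of Corollary 5

Suppose $\theta\in\mathcal F$. For a function $f$ with values in $[0,1]$, let

$$
W_f=A\{(L-f)^2-(L-\theta)^2\},\qquad d_f^2=\mathbb E[A(f-\theta)^2].
$$

Then $\mathbb EW_f=d_f^2$, $|W_f|\le1$ and $\mathbb EW_f^2\le4d_f^2$. By Bernstein's inequality, with probability at least $1-e^{-x}$,

$$
\mathcal L(f)-\mathcal L(\theta)\ \ge\ d_f^2-\sqrt{\frac{8d_f^2x}{n_0}}-\frac{4x}{3n_0}\ \ge\ \frac{d_f^2}{2}-\frac{6x}{n_0}.
$$

Apply this to the centers of an $\varepsilon$-cover, clipped to $[0,1]$, with $x=\log\{N\mathcal N(\varepsilon)\}$. Moving $f$ by at most $\varepsilon$ changes each of $\mathcal L(f)$ and $d_f^2$ by at most $2\varepsilon$. So with probability at least $1-1/N$,

$$
\mathcal L(f)-\mathcal L(\theta)\ge d_f^2/2-\lambda\qquad\text{for all }f\in\mathcal F.
$$

On this event, $\theta$ is retained in (6), and every retained $f$ satisfies

$$
d_f^2\le4\lambda. \tag{11}
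$$

If $\pi\in\Pi$, the same argument applies to $(A-g)^2-(A-\pi)^2$. With probability at least $1-1/N$, $\pi$ is retained and every retained $g$ satisfies

$$
\|g-\pi\|^2\le4\lambda. \tag{12}
$$

Both retained sets are always nonempty, because $\lambda>0$. So if either class is correct, then with probability at least $1-1/N$ the set $\mathcal M$ contains a model with $\delta\equiv0$. On that event, Theorem 4 bounds the FDR given the training data and covariates by $q-1/N$. Off that event, the FDP is at most one. Hence $\mathrm{FDR}\le q$. ∎

### A.5 Proofs of Theorem 7 and Corollary 9

We use the following maximal inequality (van der Vaart, 1998, Lemma 19.36). Let $\mathcal G$ be a class of functions bounded by $B$ with $L^2$ norms below $\delta$. Let $N_{[\,]}(\varepsilon)$ be its $L^2$ bracketing number and $J(\delta)=\int_0^\delta\sqrt{1+\log N_{[\,]}(\varepsilon)}\,d\varepsilon$. Then, for i.i.d. $O_i$,

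$$
\mathbb E\sup_{g\in\mathcal G}\Big|\frac1{\sqrt N}\sum_{i\le N}\{g(O_i)-\mathbb Eg\}\Big|\ \lesssim\ J(\delta)\Big(1+\frac{BJ(\delta)}{\delta^2\sqrt N}\Big). \tag{13}
$$

Condition on the training data. By passing to almost surely convergent subsequences, we may treat the assumptions on $\mathcal M$ as deterministic limits.

**Setup.** Let $O=(X,A,L,U)$ and $e^\mu(O)=C^\mu-(1-A)L$. By (5) and $\gamma\ge1/2$, the shared rounding probability is at least $\eta^2/2$. Hence $e^\mu$ and the $b_i$ are uniformly bounded. With the shared rounding probability held fixed, $e^\mu$ is also uniformly Lipschitz in $\mu$ in the supremum norm.

The class $\{e^\mu\mathbf 1\{T\le u\}:\mu\in\mathcal M,\ u\in[0,1]\}$ therefore has bracketing entropy $O(\varepsilon^{-\alpha}+\log(1/\varepsilon))$, uniformly in $N$.

Rounding preserves means, and $1-\gamma=O(1/N)$. Since $1-\pi=\pi w$,

$$
\mathbb E[e^\mu\mid X]=\pi(v-w)(\theta-f)+O(1/N).
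$$

By the Cauchy–Schwarz inequality,

$$
\sup_{\mu,u}\big|\mathbb E[e^\mu\mathbf 1\{T\le u\}]\big|\le\Delta_N+O(1/N). \tag{14}
$$

Let $S(u)$, $R(u)$ and $V(u)$ denote the value of $S_t$, the number of test units and their total loss, computed over the units with $T_i\le u$. Then

$$
S(u)-V(u)=\sup_\mu\sum_ie^\mu(O_i)\mathbf 1\{T_i\le u\}. \tag{15}
$$

**Part (i).** By (13)–(15), $\sup_u|S(u)-V(u)|\le N\Delta_N+O_P(\sqrt N)=o_P(N)$. With the Glivenko–Cantelli theorem, this gives $S/N\to\nu$ and $R/N\to\rho$ uniformly in probability.

The function $\nu-q(\rho\vee\kappa)$ is continuous. It is negative on $[0,u^*)$ by Assumption 2 and the monotonicity of $\nu$. It is positive on $(u^*,1]$ by the definition of $u^*$.

Since the $b_i$ are bounded, the score $\hat u$ of the last scanned unit converges to $u^*$ in probability. In particular, $\tau<N$ and $r_\tau\ge k$ with probability tending to one. Both claims follow, using $\nu(u^*)=q\rho^*$.

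**Part (ii).** On the event $\{\tau<N,\ r_\tau\ge k\}$, the stopping condition and (8), applied to every $\mu$, give $S(\hat u)=qR(\hat u)+O(1)$. Thus

$$
\mathrm{FDP}-q=-\frac{S(\hat u)-V(\hat u)+O(1)}{R(\hat u)}. \tag{16}
$$

Let $e^*$ and $p^*$ be the error function and rounding probability for the single model $(\theta,w)$, with $\gamma=1$ and level $q$. We first show that

$$
\sup_\mu\|e^\mu-e^*\|\to0. \tag{17}
$$

Let $H_N=\sup_\mu(|f-\theta|+|v-w|)$, a function of $x$. Choosing one member of $\mathcal M$ in each ball of an $\varepsilon$-cover gives

$$
\|H_N\|\le4\varepsilon+e^{K\varepsilon^{-\alpha}}\sup_\mu(\|f-\theta\|+\|v-w\|).
$$

So $\|H_N\|\to0$. On the range (5), $p^\mu$ is Lipschitz in $(f,v,\gamma,q)$. The shared probability $p$ therefore satisfies $|p-p^*|\lesssim H_N+1/N$. Also,

$$
\mathbb E\big|\mathbf 1\{U\le p\}-\mathbf 1\{U\le p^*\}\big|=\mathbb E|p-p^*|\to0.
$$

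Together with boundedness, these facts give (17).

Next, apply (13) to the differences $e^\mu\mathbf 1\{T\le u\}-e^*\mathbf 1\{T\le u^*\}$ with $|u-u^*|\le a$. For any $\delta>0$, these have norm below $\delta$ once $a$ is small and $N$ is large. Moreover, $J(\delta)\to0$ as $\delta\to0$, uniformly in $N$. Using $\hat u\to u^*$, (14) and $\mathbb E[e^*\mid X]=0$, we obtain

$$
S(\hat u)-V(\hat u)=\sum_ie^*(O_i)\mathbf 1\{T_i\le u^*\}+o_P(\sqrt N).
$$

Substituting into (16),

$$
\sqrt N(\mathrm{FDP}-q)=-\frac1{\rho^*\sqrt N}\sum_ie^*(O_i)\mathbf 1\{T_i\le u^*\}+o_P(1). \tag{18}
$$

It remains to compute $\mathrm{Var}(e^*\mid X)$. Without rounding it equals

$$
(1-\pi+\pi w^2)\,\theta(1-\theta)=w\theta(1-\theta).
$$

Rounding a residual of size $y$ up to size $z\ge y$ adds $y(z-y)$ to its second moment. The contributions from $L=0$ and $L=1$ are, respectively,

$$
\pi(1-\theta)\,w\theta\,(q-\theta-w\theta)_+=w\theta(1-\theta)(q\pi-\theta)_+,
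$$

$$
\pi\theta\,w(1-\theta)\,\{\theta-w(1-\theta)\}_+=w\theta(1-\theta)(\theta+\pi-1)_+.
$$

The total is $(1+\zeta)w\theta(1-\theta)$. The central limit theorem applied to (18) proves (ii). ∎

**Proof of Corollary 9.** The finite-sample claim is Corollary 5. The map $g\mapsto(1-g)/g$ is Lipschitz on $[\eta,1-\eta]$, so the set (6) satisfies (5) and the covering condition.

Our choices give $\lambda=O(N^{-c/(1+\alpha)})=o(N^{-1/2})$. By (11), (12) and $\pi\ge\eta$, the retained members of a correct class lie within $O(\sqrt\lambda)$ of the truth in $L^2$, with probability tending to one. Hence $\Delta_N=O_P(\sqrt\lambda)$ if one class is correct, and $\Delta_N=O_P(\lambda)$ if both are. Theorem 7 applies. ∎

### A.6 Proof of Proposition 8

Write $g=w\theta(1-\theta)\mathbf 1\{T\le u^*\}$ and $\theta_h=\theta+hg/\sqrt N$. The family $\{\theta+sg\}$ is differentiable in quadratic mean at $s=0$. For the observed data $(X,A,AL)$, its score is $Aw(L-\theta)\mathbf 1\{T\le u^*\}$ and its Fisher information is

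$$
I=\mathbb E[\pi w^2\theta(1-\theta)\mathbf 1\{T\le u^*\}]=\mathbb E[(1-\pi)g].
$$

By contiguity, $|\mathcal R\,\triangle\,\mathcal R^*|=o_P(N)$ under each $P_h$. Let $\mathrm{av}$ denote an average over $\mathcal R$. Then $\mathrm{av}(g)\to I/\rho^*$ in probability, and

$$
\sqrt N(\mathrm{FDP}-q)=\sqrt N\,\mathrm{av}(L-\theta_h)-\sqrt N\Big(E_N-\frac{h}{\sqrt N}\frac{I}{\rho^*}\Big)+o_P(1),
$$

where $E_N=q-\mathrm{av}(\theta)$. The baseline $\theta$ is a fixed function, so $E_N$ is a possibly randomized statistic of the observed data.

Given the observed data and $\mathcal R$, the selected losses are independent with means $\theta_h(X_j)$. By the Lindeberg theorem, the conditional law of the first term converges in probability to $\mathrm N(0,\sigma_1^2)$, where

$$
\sigma_1^2=\frac{\mathbb E[(1-\pi)\theta(1-\theta)\mathbf 1\{T\le u^*\}]}{\rho^{*2}}.
$$

Up to $o(1)$, the risk is therefore that of $E_N$ as an estimator of $sI/\rho^*$ at $s=h/\sqrt N$, under the loss $\tilde\ell(x)=\mathbb E\,\ell(x+\sigma_1Z)$. By Anderson's lemma, $\tilde\ell$ is even and nondecreasing in $|x|$.

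The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11) bounds the local minimax risk for such a loss below by its expectation under a centered normal law. The variance of that law is the information bound, here $(I/\rho^*)^2/I=I/\rho^{*2}$. Since $\sigma_1^2+I/\rho^{*2}=\sigma_0^2$, the lower bound follows.

For the last claim, the score of the full data $O$ is $w(L-\theta)\mathbf 1\{T\le u^*\}$. It is uncorrelated with the summand in (18), because

$$
\mathbb E[e^*(L-\theta)\mid X]=\{\pi w-(1-\pi)\}\,\theta(1-\theta)=0.
$$

By Le Cam's third lemma, the limit of (18) is the same under every $P_h$. ∎
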